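\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{The nilpotence class of a $p$-group\\ with a class-bounding set of character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A set of powers of a prime $p$ is class bounding if the finite $p$-groups with that set of irreducible character degrees have bounded nilpotence class. We give an explicit bound that is valid for every such set. If the nonlinear degrees lie between $p^a$ and $p^e$, then the class is $O(e^3p^{\lfloor e/a\rfloor})$, with an absolute implied constant, and class $p^{\lfloor e/a\rfloor}$ occurs whenever $2\leq a\leq e$. The proof also gives a finite test for whether a set is class bounding, and shows that every $p$-group with nonlinear degrees in this range has derived length at most $\log_2(e/a)+5$.
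\end{abstract}

\section{Introduction}

The set $\cd(P)$ of irreducible character degrees of a finite $p$-group $P$ always bounds the derived length of $P$, but it only sometimes bounds the nilpotence class $c(P)$. Isaacs and Passman \cite{IP68} showed that $\cd(P)=\{1,p^e\}$ forces $c(P)\leq p$ when $e>1$, while the class is unbounded when $e=1$. The sets that bound the class are called class bounding. Slattery \cite{Sl94} and Isaacs and Moret\'o \cite{IM01} found further families of them, and Isaacs and Slattery \cite{IS02} showed that none contains $p$. Jaikin-Zapirain and Moret\'o \cite{JM02} related the problem to $p$-adic space groups. They obtained new class-bounding sets, as well as sets that omit $p$ and still do not bound the class. A recent account is in \cite[Section 3]{Mo22}.

The problem has two parts: which sets bound the class, and how large the bound is. Our main result answers the second part up to a factor polynomial in $e$. Theorem \ref{Main} shows that if $\cd(P)$ is class bounding and the nonlinear degrees lie between $p^a$ and $p^e$, then
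$$c(P)\leq 40ke^2p^k+2600e^3,\qquad\text{where } k=\lfloor e/a\rfloor,$$
and Proposition \ref{Sharp} gives such groups of class $p^k$. In terms of the largest degree $b$ alone, the class is $O(\sqrt{b}\,\log^3 b)$, and it can equal $\sqrt{b}$. I know of no earlier explicit bound that covers all class-bounding sets.

For the first part we obtain a decision procedure, but not a description in closed form. Corollary \ref{Test} shows that a set fails to bound the class exactly when there is a group of explicitly bounded order with that degree set and with a certain commutator subgroup of large exponent.

Section \ref{Preliminaries} fixes notation and collects the tools. Section \ref{Smallest} uses the smallest nonlinear degree to bound the class of an arbitrary $p$-group in terms of $a$, $e$ and the exponent of $[A,P]$, where $A$ is an abelian normal subgroup. Section \ref{Families} shows that if this exponent is large, then $P$ belongs to a family of groups of unbounded class, all with exactly the same character degrees. Section \ref{Bounds} combines the two results.

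The idea that lattices account for unbounded class is due to Jaikin-Zapirain and Moret\'o \cite{JM02}, and Section \ref{Families} is a finite, quantitative counterpart of their approach. The way we vary a cocycle there resembles the construction of coclass families by Eick and Leedham-Green \cite{EL08}, whose character degrees were studied by Couson \cite{Co14}. The influence of the smallest nonlinear degree on the structure of a $p$-group was studied by Mann \cite{Ma99}. We prove the facts of this kind that we need.

\section{Preliminaries}\label{Preliminaries}

Here we state the published results used below and prove two lemmas on lattices.

\subsection{Class-bounding sets}

Fix a prime $p$. A finite set $S$ of powers of $p$ with $1\in S$ is \emph{class bounding} if $c(P)$ is bounded as $P$ runs over the finite $p$-groups with $\cd(P)=S$. For integers $1\leq a\leq e$, say that a finite $p$-group $P$ has \emph{type $(a,e)$} if
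$$\cd(P)\subseteq\{1\}\cup\{p^a,p^{a+1},\ldots,p^e\}.$$
We write $\gamma_i(P)$ for the terms of the lower central series, $\Phi(P)$ for the Frattini subgroup, and $\dl(P)$ for the derived length.

\subsection{Abelian normal subgroups}\label{Clifford}

A $p$-group $P$ of type $(a,e)$ has an abelian subgroup of index at most $p^{4e}$ \cite[Theorem 12.26]{Is76}. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Is08}, a finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$. Hence $P$ has an abelian normal subgroup $A$ with
\begin{equation}\label{Index}
|P:A|=p^n,\qquad n\leq 8e.
\end{equation}

Given any abelian normal subgroup $A$ of $P$, we write $A$ additively and view it as a module for $X=P/A$. Let $\alpha\in Z^2(X,A)$ be a cocycle defining $P$, and identify $\Irr(A)$ with $\Hom(A,\QQ_p/\ZZ_p)$. Suppose $\lambda\in\Irr(A)$ has stabilizer $H$ in $X$. By Clifford theory \cite[Theorem 6.11 and Chapter 11]{Is76}, the degrees of the irreducible characters of $P$ over $\lambda$ are $|X:H|$ times the degrees of the irreducible projective representations of $H$ with cocycle $\lambda\alpha$. Thus $\cd(P)$ is determined by $X$ and the set of pairs
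\begin{equation}\label{Pairs}
\big(H,\ [\lambda\alpha]\in H^2(H,\QQ_p/\ZZ_p)\big),\qquad \lambda\in\Irr(A).
\end{equation}

\subsection{Augmentation ideals}

For a finite $p$-group $N$, let
$$D_i=\prod_{jp^l\geq i}\gamma_j(N)^{p^l}\qquad\text{and}\qquad p^{d_i}=|D_i:D_{i+1}|.$$
By the theorems of Jennings and Lazard \cite[Chapter 11]{Pa77}, the augmentation ideal $J$ of $\FF_pN$ has nilpotency index $1+(p-1)\sum_i id_i$. Suppose $e,k\geq1$ and $N$ has order at most $p^e$, class at most $k$, and exponent at most $p^k$. Then $D_i=1$ for $i>kp^{k-1}$ and $\sum_i d_i\leq e$, so
\begin{equation}\label{Jennings}
J^{ekp^k}=0.
\end{equation}

\subsection{Lattices}

Let $X$ be a group of order $p^n$. A \emph{lattice} is a $\ZZ_pX$-module that is free of finite rank over $\ZZ_p$. For $H\leq X$, the fixed points of $H$ on a module $L$ are denoted by $L^H$.

\begin{lemma}\label{Averaging}
Let $L$ be a lattice and $H\leq X$. If $g\in X$ does not fix $L^H$ pointwise, then $(g-1)L^H\not\subseteq p^{n+1}L$.
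\end{lemma}

\begin{proof}
Otherwise $Y=\langle H,g\rangle$ fixes every $w\in L^H$ modulo $p^{n+1}L$. The average $w'=|Y|^{-1}\sum_{y\in Y}yw$ then satisfies $w-w'\in pL$, so $w'\in L^Y$ and $w-w'\in pL^H$. Hence $L^H=L^Y+pL^H$, and $L^H=L^Y$ by Nakayama's lemma, a contradiction.
\end{proof}

The next lemma says that a finite module of large exponent has a truncated lattice as a direct summand, up to an error of $p^n$.

\begin{lemma}\label{Extraction}
Let $A$ be a finite $\ZZ_pX$-module and $m\geq1$. If $p^{m+n}A\neq0$, then there are a nonzero lattice $T$ and $X$-homomorphisms
$$T\overset{\iota}{\longrightarrow}A\overset{\rho}{\longrightarrow}T/p^mT\qquad\text{with}\qquad \rho\iota(t)=p^nt+p^mT.$$
If $p^{m+n}[A,X]\neq0$, then $T$ can be chosen so that $X$ acts nontrivially.
\end{lemma}

\begin{proof}
Let $\fM$ be a maximal order of $\QQ_pX$ containing $\ZZ_pX$. Then $p^n\fM\subseteq\ZZ_pX$, and $\fM$ is a product of full matrix rings over the valuation rings of division algebras \cite[Theorems 41.1, 10.5 and 17.3]{Re75}. Consequently every finite $\fM$-module is a direct sum of modules $T/T_0$, where $T$ is the column module of one factor, and the $\fM$-submodules of such a $T$ form a chain.

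Let $M=\fM\otimes_{\ZZ_pX}A$, and define $X$-homomorphisms
$$\varphi:A\to M,\quad x\mapsto 1\otimes x,\qquad\qquad \psi:M\to A,\quad z\otimes x\mapsto (p^nz)x.$$
Both composites are multiplication by $p^n$. Thus $p^mM\neq0$, and $p^m[M,X]\neq0$ under the second hypothesis. Choose a summand $T/T_0$ of $M$ with the corresponding property. Since $p^mT\not\subseteq T_0$, we have $T_0\subseteq p^mT$. Let $\iota$ be $T\to T/T_0\subseteq M$ followed by $\psi$, and let $\rho$ be $\varphi$ followed by $M\to T/T_0\to T/p^mT$.
\end{proof}

\section{The smallest nonlinear degree}\label{Smallest}

The results of this section hold for all finite $p$-groups. If the nonlinear degrees are at least $p^a$, then we may discard $a-1$ generators without changing the class. We choose them so that the remaining subgroup acts with small exponent.

\subsection{Subgroups with the same lower central series}

\begin{lemma}\label{SameSeries}
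Let $P$ have type $(a,e)$ and let $N\leq P$. Suppose that either
\begin{enumerate}
\item[(a)] $|P:N|<p^a$, or
\item[(b)] $P'\leq N$ and $P/N$ can be generated by $a-1$ elements.
\end{enumerate}
Then $\gamma_i(N)=\gamma_i(P)$ for all $i\geq2$.
\end{lemma}

\begin{proof}
We first show that $N'=P'$. In case (a), let $\lambda$ be a linear character of $N$. The induced character $\lambda^P$ has degree less than $p^a$, so all its constituents are linear. Hence $P'\leq\ker\lambda^P\leq\ker\lambda$. Intersecting over $\lambda$ gives $P'\leq N'$.

In case (b), $H=N\Phi(P)$ has index less than $p^a$, so $H'=P'$. Modulo $M=N'[P',P](P')^p$, the subgroup $\Phi(P)$ is central and $N$ is abelian, so $H$ is abelian. Thus $M=P'$, which in a $p$-group forces $N'=P'$.

In both cases $N$ is normal. If $\gamma_i(N)=\gamma_i(P)$ for some $i\geq2$, then the three subgroups lemma gives
\begin{align*}
\gamma_{i+1}(P)=[\gamma_{i-1}(N),N,P]&\leq[N,P,\gamma_{i-1}(N)]\,[P,\gamma_{i-1}(N),N]\\
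&\leq[\gamma_2(N),\gamma_{i-1}(N)]\,[\gamma_i(N),N]=\gamma_{i+1}(N).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{SmallExponent}
Let $1\leq a\leq e$ and $k=\lfloor e/a\rfloor$. Let $Q$ be a $p$-group of order at most $p^e$ whose nonlinear irreducible characters have degree at least $p^a$. Then $c(Q)\leq k$, and $Q$ has a subgroup $N\geq Q'$ of exponent at most $p^k$ such that $Q/N$ can be generated by $a-1$ elements.
\end{proposition}

\begin{proof}
Write $\Gamma_i=\gamma_i(Q)/\gamma_{i+1}(Q)$, and for $i\geq2$ let $p^{s_i}$ be the exponent of $\Gamma_i$. Suppose $s_i>0$. Composing commutation with a surjection $\Gamma_i\to\ZZ/p^{s_i}\ZZ$ gives a bilinear map
$$\omega:\Gamma_{i-1}\times\Gamma_1\longrightarrow\ZZ/p^{s_i}\ZZ.$$
Let $r$ be the rank of its reduction $\bar\omega$ modulo $p$.

The right kernel of $\bar\omega$ gives a subgroup $H$ of index $p^r$ in $Q$ with $\gamma_i(H)<\gamma_i(Q)$. By Lemma \ref{SameSeries}(a), $r\geq a$. If $i=2$, then $\bar\omega$ is alternating, and a maximal isotropic subspace gives a subgroup $H$ of index $p^{r/2}$ with $H'<Q'$. In this case $r\geq2a$.

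Choose $x_1,\ldots,x_r\in\Gamma_{i-1}$ and $y_1,\ldots,y_r\in\Gamma_1$ such that the matrix $(\omega(x_l,y_m))$ is invertible modulo $p$. Then $x\mapsto(\omega(x,y_m))_m$ maps $\Gamma_{i-1}$ onto $(\ZZ/p^{s_i}\ZZ)^r$. It follows that
$$|\Gamma_{i-1}|\geq p^{as_i}\quad\text{for $i\geq3$},\qquad\text{and}\qquad \Gamma_1\text{ maps onto }(\ZZ/p^{s_2}\ZZ)^{2a}.$$
These statements also hold, trivially, when $s_i=0$.

Let $p^{u_1}\geq p^{u_2}\geq\cdots$ be the invariant factors of $\Gamma_1$, followed by ones, and put $s_1=u_a$. Since $u_{2a}\geq s_2$, we have $|\Gamma_1|\geq p^{as_1+as_2}$. Therefore
$$p^e\geq|Q|\geq p^{a(s_1+s_2+s_3+\cdots)},\qquad\text{so}\qquad \sum_{i\geq1}s_i\leq k.$$
If $Q$ is nonabelian, then $s_i\geq1$ for $1\leq i\leq c(Q)$. Thus $c(Q)\leq k$ in all cases. Finally, let $N/Q'$ consist of the elements of $\Gamma_1$ of order dividing $p^{s_1}$. Then $Q/N$ has rank at most $a-1$, and the exponent of $N$ is at most $p^{s_1+s_2+\cdots}\leq p^k$.
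\end{proof}

\begin{cor}\label{Derived}
If $P$ has type $(a,e)$, then $\dl(P)\leq\log_2(e/a)+5$.
\end{cor}

\begin{proof}
Take $A$ as in (\ref{Index}). Proposition \ref{SmallExponent} gives $c(P/A)\leq8e/a$, so $\dl(P/A)\leq\log_2(8e/a)+1$.
\end{proof}

\noindent\textbf{Remark.} It is conjectured that $\dl(P)$ is bounded by a logarithmic function of $|\cd(P)|$. See \cite[Section 4]{Mo22}, and \cite{Tak26} for normally monomial groups of maximal class. If the ratio of two successive degrees of $P$ never exceeds the smallest nonlinear degree, then Corollary \ref{Derived} gives $\dl(P)\leq\log_2|\cd(P)|+5$.

\subsection{A bound for the class}

\begin{thm}\label{General}
Let $P$ have type $(a,e)$ and put $k=\lfloor e/a\rfloor$. Let $A$ be an abelian normal subgroup of index $p^n$, and suppose $p^d[A,P]=0$. Then
$$c(P)\leq n+1+d\,(ekp^k+n^2).$$
\end{thm}

\begin{proof}
We may assume that $P$ is nonabelian, so $n\geq1$. Let $X=P/A$ and $W=A/pA$. Call $g\in X$ \emph{small} if $\dim(g-1)W<n$, and let $R$ be the normal subgroup generated by the small elements. Since $|R|\leq p^n$, at most $n$ small elements suffice to generate $R$. Hence
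$$\dim[W,R]\leq n^2.$$

An element that is not small fixes at most a fraction $p^{-n}$ of $\Irr(W)$, and there are fewer than $p^n$ such elements. Some $\lambda\in\Irr(W)$ therefore has its stabilizer inside $R$. The orbit of $\lambda$ has size at most $p^e$, so $Q=X/R$ has order at most $p^e$.

Since $Q$ is a quotient of $P$, Proposition \ref{SmallExponent} applies to it. Let $\bar N\leq Q$ be the resulting subgroup, and let $N$ be its preimage in $P$. By Lemma \ref{SameSeries}(b), $c(N)=c(P)$.

Let $I$ be the augmentation ideal of $\ZZ[N/A]$. The action of $N$ on $W/[W,R]$ factors through $\bar N$, so (\ref{Jennings}) gives $I^{ekp^k}W\subseteq[W,R]$. With $m=ekp^k+n^2$ we get $I^mW=0$, that is, $I^mA\subseteq pA$. Thus
$$I^{dm+1}A\subseteq p^dIA=0.$$
Since $\gamma_{n+1}(N)\leq A$, it follows that $\gamma_{n+dm+2}(N)=1$.
\end{proof}

\section{Families with a constant set of degrees}\label{Families}

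To use Theorem \ref{General} we need to bound $d$. This section shows that a long truncated lattice inside $A$ can be lengthened or shortened without changing the character degrees.

Throughout, $A$ is an abelian normal subgroup of a finite $p$-group $P$, the group $X=P/A$ has order $p^n>1$, and $\alpha\in Z^2(X,A)$ defines $P$. We assume given an integer $s_0\geq3n$, a nonzero lattice $T$, and $X$-homomorphisms
\begin{equation}\label{Data}
T\overset{\iota}{\longrightarrow}A\overset{\rho}{\longrightarrow}T/p^{s_0+n}T\qquad\text{with}\qquad\rho\iota(t)=p^nt+p^{s_0+n}T.
\end{equation}

\subsection{The construction}

Consider the module
$$B=\{(x,t)\in A\oplus T\mid\rho(x)=t+p^{s_0+n}T\},$$
and let $\pi:B\to T$ be the second projection. For $s\geq3n$, define $X$-homomorphisms $j,\tau,\kappa_s:T\to B$ by
$$j(t)=(\iota(t),p^nt),\qquad\tau(t)=(-p^{s_0}\iota(t),0),\qquad\kappa_s=p^sj+\tau.$$
Then
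$$\pi j=p^n,\qquad\pi\tau=0,\qquad\pi\kappa_s=p^{s+n}.$$
In particular, $\kappa_s$ is injective and $p^nT\subseteq\pi B$. Put $A_s=B/\kappa_sT$. This module is finite, with
\begin{equation}\label{Order}
|A_s|=|\ker\pi|\cdot|\pi B:p^{s+n}T|.
\end{equation}
It maps onto $\pi B/p^{s+n}T$, so
\begin{equation}\label{Section}
A_s\text{ has a subquotient isomorphic to }T/p^sT.
\end{equation}
Since $\kappa_{s_0}(t)=(0,p^{s_0+n}t)$, the first projection identifies $A_{s_0}$ with $A$.

Lift $\alpha$ to a $2$-cochain $f$ with values in $B$. Its coboundary has the form $\delta f=\kappa_{s_0}\zeta$ with $\zeta\in Z^3(X,T)$. As $p^n$ annihilates $H^3(X,T)$, there is a $2$-cochain $\varepsilon$ with values in $T$ such that $\delta\varepsilon=p^n\zeta$. Put
$$f_s=f+(p^{s-n}-p^{s_0-n})j\varepsilon\qquad\text{and}\qquad\beta=\pi f-p^{s_0}\varepsilon.$$
Then
\begin{equation}\label{Cochains}
\delta f_s=\kappa_s\zeta,\qquad\delta\beta=0,\qquad\pi f_s=\beta+p^s\varepsilon.
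\end{equation}
Thus $f_s$ induces a $2$-cocycle with values in $A_s$. Let $P_s$ be the corresponding group, with $P_s/A_s=X$. By construction, $P_{s_0}\cong P$.

\subsection{Character degrees}

\begin{thm}\label{Constant}
For all $s\geq3n$, we have $\cd(P_s)=\cd(P)$.
\end{thm}

\begin{proof}
Let $s,s'\geq3n$. It suffices to show that every pair (\ref{Pairs}) for $P_s$ also occurs for $P_{s'}$. Write
$$V=\Hom_{\ZZ_p}(T,\QQ_p)\qquad\text{and}\qquad L=\Hom_{\ZZ_p}(T,\ZZ_p),$$
and let $\bar v$ denote the image of $v\in V$ in $V/L=\Hom_{\ZZ_p}(T,\QQ_p/\ZZ_p)$. We view a character of $A_s$ as a homomorphism $\lambda:B\to\QQ_p/\ZZ_p$ with $\lambda\kappa_s=0$. Fix such a $\lambda$, with stabilizer $H$.

Choose $u\in V$ with $\bar u=\lambda j$, and put
$$v=\frac{1}{p^n|H|}\sum_{h\in H}hu\in V^H,\qquad\lambda_0=\lambda-\bar v\pi.$$
Then $\lambda_0$ is fixed by $H$. Since $\bar u$ is fixed by $H$, the character $\lambda_0j=\bar u-p^n\bar v$ is annihilated by $|H|$, and hence by $p^n$. Consequently, for any $v'\in V^H$, the character $\lambda'=\lambda_0+\bar v'\pi$ satisfies
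\begin{equation}\label{Comparison}
\lambda'\kappa_{s'}=\lambda_0\tau+p^{s'+n}\bar v'\qquad\text{and}\qquad\lambda'f_{s'}=\lambda_0f+\bar v'\beta+p^{s'}\bar v'\varepsilon.
\end{equation}
The same formulas hold with $(\lambda,v,s)$ in place of $(\lambda',v',s')$.

We take
$$v'=p^{s-s'}v+p^{-s'}w,\qquad w\in L^H,$$
so that $p^{s'}\bar v'=p^s\bar v$. The first formula in (\ref{Comparison}) gives $\lambda'\kappa_{s'}=\lambda\kappa_s=0$. Thus $\lambda'$ is an $H$-fixed character of $A_{s'}$. By the second formula, $\lambda'f_{s'}-\lambda f_s$ is the reduction modulo $\ZZ_p$ of $(v'-v)\beta$. On $H$ the latter is a $2$-cocycle with values in $\QQ_p$, so it is a coboundary. Hence $\lambda$ and $\lambda'$ give the same class in $H^2(H,\QQ_p/\ZZ_p)$.

It remains to choose $w$ so that no $g\in X\setminus H$ fixes $\lambda'$. If $g$ fixes $L^H$ pointwise, then it fixes $\lambda'-\lambda$ but not $\lambda$, so it does not fix $\lambda'$. Suppose instead that $g$ does not fix $L^H$ pointwise. Since $p^nT\subseteq\pi B$, the values of $w$ for which $g$ fixes $\lambda'$ lie in a single coset of
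$$\{w\in L^H\mid(g-1)w\in p^{s'-n}L\}.$$
By Lemma \ref{Averaging}, the image of $(g-1)L^H$ in $L/p^{s'-n}L$ contains an element of order at least $p^{s'-2n}\geq p^n$. The displayed subgroup therefore has index at least $p^n$ in $L^H$. Fewer than $p^n$ such cosets cannot cover $L^H$, so a suitable $w$ exists.
\end{proof}

\begin{cor}\label{Unbounded}
Let $A$ be an abelian normal subgroup of index $p^n$ in a finite $p$-group $P$. If $p^{5n}[A,P]\neq0$, then $\cd(P)$ is not class bounding.
\end{cor}

\begin{proof}
Lemma \ref{Extraction} with $m=4n$ gives the data (\ref{Data}) with $s_0=3n$ and with $X$ acting nontrivially on $T$. Let $I$ be the augmentation ideal of $\ZZ_pX$. Since $\QQ_p\otimes T$ is semisimple and nontrivial, $I^cT\neq0$ for every $c$. For fixed $c$ and large $s$ we therefore have $I^cT\not\subseteq p^sT$, and $c(P_s)>c$ by (\ref{Section}). Now apply Theorem \ref{Constant}.
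\end{proof}

\subsection{Consecutive degrees}

The examples in Section \ref{Bounds} need a supply of class-bounding sets. The following criterion is in the spirit of \cite{JM02}, and we claim no novelty for it.

\begin{proposition}\label{Consecutive}
Under the hypotheses of Corollary \ref{Unbounded}, $\cd(P)$ contains $p^h$ and $p^{h+1}$ for some $h\geq0$.
\end{proposition}

\begin{proof}
Keep the data from the proof of Corollary \ref{Unbounded}, and put $U=\pi B$. The cocycle $\beta$ takes values in $U$, so it defines a pro-$p$ group $G$ with $G/U=X$. By (\ref{Cochains}), $G/p^tU$ is a quotient of $P_s$ for large $s$. Hence every continuous irreducible character of $G$ has its degree in $\cd(P)$. For $H\leq X$, let $G_H$ be the preimage of $H$ in $G$.

Let $V=\Hom_{\ZZ_p}(U,\QQ_p)$, and let $C<X$ be the kernel of the action on $V$. The stabilizers of vectors are closed under intersection, since $X_u\cap X_v=X_{u+zv}$ for all but finitely many $z\in\QQ_p$. Choose $H=X_v$ minimal among the stabilizers other than $C$, allowing $v=0$. Then $H/C$ acts freely on the nonzero vectors of $[V,H]$. It is therefore cyclic or generalized quaternion.

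We claim that $G_H$ has a continuous irreducible character $\psi$ of degree $p$. This is clear in the quaternion case. Suppose it fails in the cyclic case. Lemma \ref{SameSeries}(b) with $a=2$ then bounds the class of $G_H/p^tU$ by $n+1$ for every $t$, because $U$ is central in $G_C$. This is impossible, since $H$ acts nontrivially on $U$.

The cocycle $v\beta$ is a coboundary on $H$, so $v$ extends to a continuous homomorphism $G_H\to\QQ_p$. Multiplying by $p^{-m}$ and reducing modulo $\ZZ_p$ gives a linear character $\xi_m$ of $G_H$. Let $\theta\in\{1,\psi\}$, and let $\mu$ be a character of $U$ under $\theta$. Then $\xi_m\theta$ lies over $\overline{p^{-m}v}+\mu$. Since $\mu$ has finite order, the stabilizer of this character lies in $H$ for large $m$. By the Clifford correspondence, $(\xi_m\theta)^G$ is irreducible. We obtain the degrees $|X:H|$ and $p|X:H|$.
\end{proof}

\section{Bounds for class-bounding sets}\label{Bounds}

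We now prove the main bound, show that its power of $p$ is optimal, and deduce the finite test.

\subsection{The upper and lower bounds}

\begin{thm}\label{Main}
Let $P$ have type $(a,e)$ and put $k=\lfloor e/a\rfloor$. If $\cd(P)$ is class bounding, then
\begin{equation}\label{MainBound}
c(P)\leq40ke^2p^k+2600e^3.
\end{equation}
\end{thm}

\begin{proof}
Take $A$ as in (\ref{Index}). By Corollary \ref{Unbounded}, $p^{5n}[A,P]=0$. Theorem \ref{General} with $d=5n$ and $n\leq8e$ gives
$$c(P)\leq8e+1+40e(ekp^k+64e^2)\leq40ke^2p^k+2600e^3.\qedhere$$
\end{proof}

The same computation, with Proposition \ref{Consecutive} in place of Corollary \ref{Unbounded}, gives the following.

\begin{cor}\label{NoConsecutive}
If $P$ has type $(a,e)$ and $\cd(P)$ contains no two consecutive powers of $p$, then (\ref{MainBound}) holds. In particular, every finite set of powers of $p$ that contains $1$ and has no two consecutive members is class bounding.
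\end{cor}

\begin{proposition}\label{Sharp}
Let $2\leq a\leq e$ and $k=\lfloor e/a\rfloor$. There is a $p$-group of class $p^k$ whose degree set is the class-bounding set $\{1,p^a,p^{2a},\ldots,p^{ka}\}$.
\end{proposition}

\begin{proof}
The set is class bounding by Corollary \ref{NoConsecutive}. Let $q=p^a$, let $\omega_1,\ldots,\omega_a$ be a basis of $\FF_q$ over $\FF_p$, and put
$$A=\FF_q[t]/(t^{p^k}),\qquad X=\langle1+\omega_1t,\ldots,1+\omega_at\rangle\leq A^\times,\qquad P=A\rtimes X.$$
If $0\leq l<k$ and the integers $m_i$ are not all divisible by $p$, then
$$\prod_{i=1}^a(1+\omega_it)^{m_ip^l}\equiv1+\Big(\sum_{i=1}^am_i\omega_i\Big)^{p^l}t^{p^l}\pmod{t^{p^l+1}},$$
and the coefficient of $t^{p^l}$ is nonzero. Hence $X\cong(\ZZ/p^k\ZZ)^a$, and
$$(x-1)A=t^{p^l}A\qquad\text{for }x\in X^{p^l}\setminus X^{p^{l+1}}.$$
The stabilizer of $\lambda\in\Irr(A)$ is therefore $X^{p^l}$, where $l\geq0$ is least such that $\lambda$ is trivial on $t^{p^l}A$. Every $l$ with $0\leq l\leq k$ occurs. Since $X$ is abelian and the extension splits, $\cd(P)=\{1,q,\ldots,q^k\}$. Finally, $\gamma_{i+1}(P)=t^iA$ for $i\geq1$, so $c(P)=p^k$.
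\end{proof}

No class-bounding set contains $p$ \cite{IS02}. Taking $a=2$ therefore gives a bound in terms of the largest degree alone.

\begin{cor}
There is an absolute constant $C$ such that every nonabelian finite $p$-group with a class-bounding degree set and largest degree $b$ has class at most $C\sqrt b\,(\log_pb)^3$. Class $\sqrt b$ occurs for every even power $b>1$ of $p$.
\end{cor}

\subsection{A finite test}

Let $S$ be a set of powers of $p$ with $1\in S$ and largest member $p^e>1$. A \emph{witness} for $S$ is a finite $p$-group $P$ with an abelian normal subgroup $A$ such that
$$\cd(P)=S,\qquad|P:A|=p^n\leq p^{8e},\qquad p^{5n}[A,P]\neq0.$$

\begin{cor}\label{Test}
The set $S$ fails to be class bounding if and only if it has a witness with $\log_p|P|\leq250e^2p^e$. In particular, it is decidable whether a given set is class bounding.
\end{cor}

\begin{proof}
By Corollary \ref{Unbounded}, Theorem \ref{General} and (\ref{Index}), $S$ fails to be class bounding exactly when it has a witness. Take a witness of least order.

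For each member of $S$, choose a character of $A$ lying under an irreducible character of $P$ of that degree. Choose one more character of $A$ that is nontrivial on $p^{5n}[A,P]$. Let $A_0$ be the intersection of the kernels of all conjugates of these characters. Then $(P/A_0,A/A_0)$ is a witness, so $A_0=0$. Each orbit has size at most $p^e$, and thus $A$ has rank at most $(e+2)p^e$.

Suppose $p^{10n}A\neq0$. Lemma \ref{Extraction} with $m=9n$ gives the data (\ref{Data}) with $s_0=8n$. By (\ref{Order}) and Theorem \ref{Constant}, $P_{7n}$ is a smaller group with degree set $S$. If $X=P/A$ acts nontrivially on $T$, then $[T,X]\not\subseteq p^{n+1}T$ by Lemma \ref{Averaging}, so $p^{5n}[A_{7n},X]\neq0$ by (\ref{Section}). If $X$ acts trivially on $T$, then $[B,X]\subseteq\ker\pi$ meets each $\kappa_sT$ trivially, so $[A_{7n},X]\cong[B,X]\cong[A,X]$. In both cases $P_{7n}$ is a witness, a contradiction.

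Therefore $p^{10n}A=0$, and $\log_p|P|\leq8e+80e(e+2)p^e\leq250e^2p^e$.
\end{proof}

\noindent\textbf{Questions.} Two problems are left open.
\begin{enumerate}
\item[(1)] How much of the polynomial factor in (\ref{MainBound}) is needed? For $a=e>1$, the bound $c(P)\leq p$ of \cite{IP68} shows that none is.
\item[(2)] Can the test in Corollary \ref{Test} be replaced by an arithmetic condition on $S$?
\end{enumerate}

\end{document}
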